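\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 #3}
\theoremstyle{named}
\newtheorem*{namedthm}{Theorem}

\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sign{\operatorname{sign}}
\def\Var{\operatorname{Var}}
\def\smax{\operatorname{smax}}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cE{\mathcal E}

\begin{document}
\title{Sharp fluctuation theorems for the diagram\\ of zeros and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zeros and the critical points of the characteristic polynomial of a Wigner matrix form a continual diagram. Kerov found its limiting shape, and Sodin proved a central limit theorem for its integrals against analytic test functions.

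Assuming four moments, we show that the central limit theorem holds for a finite signed test measure, without atoms at the two spectral edges, if and only if the limiting variance is finite. We also obtain the sharp H\"older range for functional convergence, and a pointwise central limit theorem. Finally, we show that the uniform distance to the limiting shape is
$\frac{2}{\pi n}\sqrt{2/\beta}\,(\log n-\frac34\log\log n+O_{\mathbb P}(1))$.
\end{abstract}

\section{Overview}

\subsection{Zeros and critical points}

Let $H=(w_{ij}/\sqrt n)_{i,j\le n}$ be a Hermitian Wigner matrix. Throughout the paper, the variables $w_{ij}$, $i\le j$, are independent and centred, with finite fourth moments. The diagonal ones have a common law, and so do the off-diagonal ones; these laws do not depend on $n$, and $\E|w_{12}|^2=1$. Either $w_{12}$ is real ($\beta=1$), or $\E w_{12}^2=0$ ($\beta=2$).

The eigenvalues $\lambda_j$ of $H$ interlace with the critical points $\lambda_j^*$ of $\det(z-H)$. Kerov \cite{K1,K2} showed that the continual diagram
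\[ \varpi_n(x)=\sum_{j=1}^n|x-\lambda_j|-\sum_{j=1}^{n-1}|x-\lambda_j^*| \]
converges uniformly to the Logan--Shepp--Vershik--Kerov curve $\Omega$, which equals $\frac2\pi(x\arcsin\frac x2+\sqrt{4-x^2})$ on $[-2,2]$ and $|x|$ elsewhere. Our subject is the deviation
\[ D_n(x)=n\,(\varpi_n(x)-\Omega(x))~. \]

Let $\rho_n$ be the normalised eigenvalue counting measure, $\rho_{\rm sc}$ the semicircle law, and $T_k$ the Chebyshev polynomials. By the theorem of Bai and Yao \cite{BYao}, the variables $\xi_{k,n}=n\int 2T_k(x/2)\,d(\rho_n-\rho_{\rm sc})$, $k\geq1$, converge jointly in distribution to independent Gaussian variables $\xi_k$ with
\begin{gather*}
\Var\xi_1=\E w_{11}^2~,\quad \Var\xi_2=2(\E|w_{12}|^4-1)~,\quad \Var\xi_k=2k/\beta\quad(k\ge3)~,\\
\E\xi_2=\E w_{11}^2-1~,\quad \E\xi_4=\E|w_{12}|^4-2~,\quad \E\xi_{2k}=2/\beta-1\quad(k\ge3)~,
\end{gather*}
and $\E\xi_k=0$ for odd $k$. Sodin \cite[3.2.2, 3.3.1]{S1} deduced that $D_n$, integrated against an analytic test function, has a Gaussian limit. In our normalisation (derived in \ref{holder}), the limit is the generalised process
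\begin{equation}\label{eq:Delta}
\Delta(x)=\frac2\pi\Big[\xi_1\Big(\theta-\frac\pi2\Big)+\sum_{k\ge1}\xi_{k+1}\frac{\sin k\theta}{k}\Big]~,
\end{equation}
where $\theta=\theta(x)=\arccos(x/2)$ is extended by constants outside $[-2,2]$. He suggested \cite[3.3.2]{S1} that the topology could be strengthened, given a linearisation of the Markov correspondence that applies to non-analytic test functions.

\subsection{Sharp results on the fluctuations}

For a finite signed measure $\nu$ on $\R$, let $\|\nu\|$ be its total variation, and define its energy by
\[ \cE(\nu)=\sum_{k\ge1}\frac1k\Big(\int\sin k\theta(x)\,d\nu(x)\Big)^2~. \]
The series $\Delta[\nu]$, obtained by integrating (\ref{eq:Delta}) termwise, converges exactly when $\cE(\nu)<\infty$, and then $\E\Delta[\nu]^2\le C(\cE(\nu)+\|\nu\|^2)$. Our first result shows that no further regularity is needed.

\begin{namedthm}[\ref{main}]
Let $\nu$ be a finite signed measure on $\R$ without atoms at $\pm2$. If $\cE(\nu)<\infty$, then $\int D_n\,d\nu\to\Delta[\nu]$ in distribution. If $\cE(\nu)=\infty$, then there are $v_n\to\infty$ such that $v_n^{-1}\int D_n\,d\nu\to N(0,1)$ in distribution.
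\end{namedthm}

The first case includes all densities in $L^p[-2,2]$, $p>1$, as well as singular measures of finite energy. For compactly supported $f$ such that $f''=\nu$, one has
\[ \frac12\int D_n\,d\nu=n\Big[\sum_j f(\lambda_j)-\sum_j f(\lambda_j^*)-\int_{-2}^2\frac{f(x)\,dx}{\pi\sqrt{4-x^2}}\Big]~, \]
so the theorem also describes the differences of linear statistics of zeros and critical points. It has the following functional companion.

\begin{namedthm}[\ref{holder}]
For all $\alpha<1$ and $A>0$, the functions $x\mapsto\int_0^xD_n$ converge in distribution in the H\"older space $C^\alpha[-A,A]$ to $x\mapsto\int_0^x\Delta$. The limit is almost surely not Lipschitz on $[-2,2]$.
\end{namedthm}

The values of $D_n$ at individual points need a different normalisation. Set $\sigma=\frac2{\pi\sqrt\beta}$.

\begin{namedthm}[\ref{point}]
If $x_n\in(-2,2)$ and $\ell_n=n(2-|x_n|)^{3/2}\to\infty$, then
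\[ \frac{D_n(x_n)}{\sigma\sqrt{\log\ell_n}}\longrightarrow N(0,1)\quad\text{in distribution.} \]
If $x_n^1,\dots,x_n^r$ stay in a compact subset of $(-2,2)$ and $-\log(|x_n^i-x_n^j|+\frac1n)/\log n\to c_{ij}$, then $(D_n(x_n^i)/(\sigma\sqrt{\log n}))_{i\le r}$ converges in distribution to the centred Gaussian vector with covariance $(c_{ij})$.
\end{namedthm}

The last theorem gives the rate in Kerov's law, on the whole real line.

\begin{namedthm}[\ref{max}]
For either choice of sign, the following sequence is tight:
\[ \max_{x\in\R}\big(\pm D_n(x)\big)-\frac2\pi\sqrt{\frac2\beta}\,\Big(\log n-\frac34\log\log n\Big)~. \]
\end{namedthm}

\medskip\noindent
To our knowledge, the fluctuations of $\varpi_n$ were previously known only for analytic test functions, even for the Gaussian Unitary Ensemble. Pointwise theorems are available for two related diagrams: the one built from a principal submatrix, which fluctuates on the larger scale $n^{-1/2}$ (Erd\H{o}s and Schr\"oder \cite{ES}), and the Plancherel Young diagram (Bogachev and Su \cite{BS}). The local statistics of the critical points were studied in \cite{S2}. Theorem~\ref{main} is a counterpart of Johansson's conjecture \cite{Joh} that finite limiting variance suffices for linear eigenvalue statistics; see Landon and Sosoe \cite{LS} for progress on that problem.

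The closest other results concern the logarithm of the characteristic polynomial. In the bulk, and under stronger assumptions on the entries, its pointwise fluctuations are described by Bourgade, Mody and Pain \cite{BMP}, its convergence in negative Sobolev spaces by Cipolloni and Lopatto \cite{CL}, and the leading order of its maximum by Bourgade, Lopatto and Zeitouni \cite{BLZ}. The term $\frac34\log\log n$ was predicted for unitary matrices by Fyodorov, Hiary and Keating \cite{FHK}. Tightness with this centring was proved for the circular ensembles by Chhaibi, Madaule and Najnudel \cite{CMN}.

\medskip\noindent
In Section~\ref{S:lin} we linearise the Markov correspondence at a single point, with an explicit remainder (Proposition~\ref{lin}). Up to a local error of order one, $D_n(x)$ turns out to be a linear statistic: the imaginary part of the smoothed and centred log-determinant, rotated by the angle $\theta(x)$ and multiplied by $2/\pi$. In Section~\ref{S:clt} we replace this statistic by a Gaussian field, one scale at a time, with errors that are summable over the scales. In Section~\ref{S:max} we apply the same procedure to a smooth maximum. The key step there is that the local semicircle law remains valid, without any loss, at a point sampled from the corresponding Gibbs measure.

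Several tools are borrowed. Approximate loop equations go back to Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. Their use for moment bounds follows Lee and Schnelli \cite{LeeS} and, on microscopic scales, \cite{BMP}; see also Bourgade and Huang \cite{BH}. Interpolation of the smooth maximum appears in Chatterjee \cite{Ch} and, for non-Gaussian fields, in Nourdin, Peccati and Viens \cite{NPV}. A comparison with a Gaussian field scale by scale was used, in a different setting, by Bauerschmidt and Hofstetter \cite{BaH}.

\section{Linearisation}\label{S:lin}

We write $a\lesssim b$ if $a\le Cb$, with $C$ independent of $n$ and of the points involved, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Deterministic estimates}

\subsubsection{}\label{formula}
A continual diagram is a $1$-Lipschitz function $\omega$ equal to $|x-a|$ for large $|x|$. The Markov correspondence \cite{K1} assigns to it a compactly supported probability measure $\mu$, whose Cauchy transform $s(z)=\int(z-y)^{-1}d\mu(y)$ satisfies
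\begin{equation}\label{eq:markov}
\log(zs(z))=-\frac12\int\frac{\omega'(y)-\sign y}{z-y}\,dy~.
\end{equation}
The diagrams $\varpi_n$ and $\Omega$ correspond to $\rho_n$ and $\rho_{\rm sc}$.

Let $\omega,\omega_0$ be any two diagrams, with Cauchy transforms $s,g$. Set $u=\omega-\omega_0$ and, in the upper half-plane,
\[ \delta=\frac sg-1~,\qquad F=\log s-\log g=-\frac12\int\frac{u'(y)\,dy}{z-y}~,\qquad u_t(x)=-\frac2\pi\int_t^\infty\Re F(x+i\tau)\,d\tau~. \]
Since $|s'|\le|\Im s|/\Im z$, and likewise for $g$, we have $|F'|\le2/\Im z$.

\begin{lemma*}
One has $u=u_0$. If $|x'-x|\le t$, then $|u(x')-u_t(x)|\lesssim t\,\big(|\Im g|/|g|+|F|\big)(x+it)$.
\end{lemma*}

\begin{proof}
By Fubini's theorem, $u_0(x)=\frac12\int\sign(x-y)u'(y)\,dy$. This equals $u(x)$ because $u(+\infty)=-u(-\infty)$. Similarly, with $d=x-y$,
\[ u(x)-u_t(x)+\frac{2t}\pi\Re F(x+it)=\frac1\pi\int u'(y)\Big[\arctan\frac td-\frac{td}{d^2+t^2}\Big]dy~. \]
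The bracket is $O(t^2/(d^2+t^2))$. Hence this expression and $u(x')-u(x)$ are both $O(t\,\Pi|u'|)$, where $\Pi$ denotes the Poisson integral at $x+it$. By (\ref{eq:markov}), $\Pi(1-\omega')=\frac2\pi|\arg s|$ and $\Pi(1+\omega')=\frac2\pi(\pi-|\arg s|)$. For either sign, $|u'|\le(1\pm\omega')+(1\pm\omega_0')$. Therefore
\[ \Pi|u'|\lesssim\min(|\arg g|,\pi-|\arg g|)+|\Im F|\lesssim|\Im g|/|g|+|F|~.\qedhere \]
\end{proof}

\subsubsection{}\label{lin}
\begin{prop*}
For any two diagrams, any $\eta>0$ and $|x'-x|\le\eta$,
\[ \Big|u(x')+\frac2\pi\int_\eta^\infty\Re\delta\,dt\Big|\le C\Big[\eta\,\frac{|\Im g|}{|g|}(x+i\eta)+\int_\eta^{2\eta}|\delta|\,dt+\int_\eta^\infty\min(|\delta|,|\delta|^2)\,dt\Big]~, \]
where $\delta=\delta(x+it)$ and $C$ is an absolute constant.
\end{prop*}

\begin{proof}
Denote the last integral by $Q$. Wherever $|\delta|\le\frac12$, we have $F=\delta+O(|\delta|^2)$. If $|\delta|\le\frac12$ for all $t\ge\eta$, apply Lemma~\ref{formula} at the height $t\in[\eta,2\eta]$ minimising $|\delta|$. This suffices, since $|\Im g|$ and $|g|$ change by a factor of at most $2$ on this segment.

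Otherwise, let $t_*>\eta$ be the largest height at which $|\delta|=\frac12$. Above it, $|\partial_t\delta|\le3/t$. Thus $|\delta|\ge\frac14$ on $[t_*,\frac{13}{12}t_*]$, and $t_*\lesssim Q$. Now apply Lemma~\ref{formula} at $t_*$, and note that $\int_\eta^{t_*}|\delta|\,dt\le t_*+Q$.
\end{proof}

\subsection{Wigner matrices}

\subsubsection{}\label{not}
Choose $\epsilon_n\to0$ so slowly that $\epsilon_n^{-4}\E|w_{ij}|^4\mathbf 1_{|w_{ij}|>\epsilon_n\sqrt n}\to0$. Replacing the entries of $H$ that exceed $\epsilon_n$ in modulus by zero changes $H$ with probability $o(1)$. We do so from now on. The entries then satisfy
\begin{gather*}
|h_{ij}|\le\epsilon_n~,\qquad|\E h_{ij}|+\E|h_{ij}|^4\lesssim n^{-2}~,\\
\E|h_{ij}|^2=n^{-1}+O(n^{-2})~,\qquad\E h_{ij}^2=(2/\beta-1)n^{-1}+O(n^{-2})\qquad(i\ne j)~.
\end{gather*}

Let $s,g$ be the Cauchy transforms of $\rho_n,\rho_{\rm sc}$, so that $g+1/g=z$. Write $G(z)=(z-H)^{-1}$ and $\langle A\rangle=\frac1n\tr A$. For $z=x+i\eta$, set
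\[ Y=n(s-g)~,\qquad q=1/g-g=\sqrt{z^2-4}~,\qquad\vartheta=|q|~,\qquad P=zs-s^2-1~. \]
Then $nP=Y(1/g-s)=qY-Y^2/n$. We work in the region $\cD=\{0<\eta\le10,\ |x|\le2+\eta\}$, where
\[ |g|\asymp1~,\qquad\vartheta\asymp-\Im g\asymp\Im(1/g)\asymp(|2-|x||+\eta)^{1/2}~. \]
As $\Im s<0$, it follows that $|1/g-s|\asymp\vartheta+|s-g|$ in $\cD$. Introduce the normalised quantities
\[ X=\eta|Y|~,\qquad N=1+|s-g|/\vartheta~,\qquad T=\eta nP/\vartheta~,\qquad R=(1+X)N~. \]
Then $|T|\asymp XN$, and for $z\in\cD$ with $n\eta\vartheta\gtrsim1$,
\begin{equation}\label{eq:basic}
N\lesssim1+X~,\qquad N^2\lesssim R\asymp1+|T|~,\qquad\langle GG^*\rangle=|\Im s|/\eta\lesssim\vartheta N/\eta~.
\end{equation}

A \emph{modification} $H'$ of $H$ is obtained by changing one row, and the matching column, as follows. At most two entries are replaced by constants of modulus at most $\epsilon_n$, and the signs of a deterministic set of off-diagonal entries are reversed. Since $H'-H$ has rank at most two,
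\begin{equation}\label{eq:rank}
|Y(z;H')-Y(z;H)|\le2\pi/\eta~.
\end{equation}

An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(n^{-C})$ for every $C$. All our integrands have second moments bounded by a power of $n$, so such complements can be neglected in expectations. The letter $\varepsilon$ denotes an arbitrarily small positive constant.

\subsubsection{}\label{entries}
The following bound is proved by the standard induction on scales (cf.\ \cite{BK}). We include the argument because $\epsilon_n$ may decay arbitrarily slowly.

\begin{lemma*}
Fix $c>0$. For $H$, and uniformly for its modifications, w.o.p.\ $\max_{a,b}|G_{ab}(z)|\lesssim\eta^{-\varepsilon}$ for all $z\in\cD$ with $\eta\ge c/n$.
\end{lemma*}

\begin{proof}
Let $h$ be a column of the matrix with the diagonal entry removed. Let $A$ be a deterministic matrix with entries bounded by $100$, whose rows and columns have squared norms $O(n^{1-\varepsilon/2})$. We claim that, for any fixed $\alpha>0$, w.o.p.
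\begin{equation}\label{eq:conc}
\|Ah\|_\infty+|h^*Ah-n^{-1}\tr A|\le\alpha~.
\end{equation}
Write $h=h'+h''$, where $h'_b$ is $h_b\mathbf 1_{|h_b|\le n^{-1/8}}$ minus its mean. The probability that at least $k$ of the random entries exceed $n^{-1/8}$ is at most $(Cn^{-1/2})^k$. The subtracted means are $O(n^{-13/8})$, apart from the two constant entries. As $\epsilon_n\to0$, w.o.p.\ $\|h''\|_1$ is smaller than any fixed constant.

For $p\ge16$, Rosenthal's inequality bounds the $L^p$ norm of any sum $\sum A_{bb'}h'_{b'}$, over a deterministic set of indices $b'$, by $C_p(n^{-\varepsilon/4}+n^{-1/16})$. The same bound holds with $A^*$ in place of $A$, and for $\sum_bA_{bb}(|h'_b|^2-\frac1n)$. By the Burkholder--Rosenthal inequality, it then holds for the martingale $\sum_b\bar h'_b\sum_{b'<b}A_{bb'}h'_{b'}$, and likewise for the sum over $b'>b$. This proves (\ref{eq:conc}).

The Ward identity $\sum_b|G_{ab}|^2=|\Im G_{aa}|/\eta$ implies that, when $\eta$ is halved, $\max|G_{ab}|$ at most doubles and $|G_{aa}|$ decreases by a factor of at most $2$. We show, by successive halving, that w.o.p.
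\begin{equation}\label{eq:ind}
\max_{a,b}|G_{ab}-g\mathbf 1_{a=b}|\le1/10
\end{equation}
at any given $z\in\cD$ with $n^{\varepsilon/2-1}\le\eta\le1$. In this range $|g|\ge\frac15$. Let $G^{(a)}$ be the resolvent of the matrix with the $a$-th row and column removed. Its entries $G_{bb'}-G_{ba}G_{ab'}/G_{aa}$ are bounded by $100$ if $\eta\ge\frac12$, and also if (\ref{eq:ind}) holds at height $2\eta$. Applying (\ref{eq:conc}) conditionally on $A=G^{(a)}$, we obtain from Schur's formula
\[ 1/G_{aa}=z-s+O(\alpha)~,\qquad G_{ba}=G_{aa}(G^{(a)}h)_b=O(\alpha)\quad(b\ne a)~. \]
Multiply the first relation by $G_{aa}$ and average over $a$. This gives $|s-g|^2\lesssim|P|\lesssim\alpha$, whence (\ref{eq:ind}) for small $\alpha$.

A union bound over a net makes the bound on $|G_{ab}|$ simultaneous in $z$. Descending to $\eta\ge c/n$ costs a factor $O(n^{\varepsilon/2})=O(\eta^{-\varepsilon})$. The case $\eta\ge1$ is trivial.
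\end{proof}

By the Ward identity, $|(G^2)_{ab}|\le\eta^{-1}\max_a|G_{aa}|$. Consequently, w.o.p.\ the partial derivatives of $G_{ab}$ and of $\eta Y$ with respect to the matrix entries, of any fixed positive order, are also $O(\eta^{-\varepsilon})$.

\subsubsection{}\label{loop}
For a smooth function $W$ of $H$, define $\nabla W$ by $dW=\tr(\nabla W\,dH)$; for example, $\nabla Y=G^2$. For a matrix function $M$, let $|M|_5$ be the largest modulus of its entries and of their partial derivatives of order at most five. Set
\[ B(M)=\sup_{H'}\E\,|M|_5(H')~, \]
where the supremum is over all modifications, including $H$ itself.

\begin{lemma*}
Let $W_k$ be finitely many smooth functions of $H$ that depend only on its spectrum, and possibly on variables independent of $H$. Let $M=\sum_kW_kG(z_k)$. Then
\[ \sum_k\E\Big[W_k\,\big(nP+(2/\beta-1)s'\big)(z_k)-\frac2\beta\langle G(z_k)\nabla W_k\rangle\Big]=O(B(M))~. \]
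\end{lemma*}

\begin{proof}
Write $B=B(M)$. Fix $i\ne j$, and let $\phi(t)$ be the expectation of $M_{ji}$ with $h_{ij}$ set equal to $t$. We first show that the second derivatives of $\phi$ at $0$ are $O(n^{-1/2}B)$.

Reversing the signs of all the off-diagonal entries in the $i$-th row and column is a conjugation, which takes $M_{ji}$ to $-M_{ji}$. Hence a second derivative $\psi$ of $M_{ji}$ in $h_{ij}$, taken at $h_{ij}=0$, is an odd function of $(h_{il})_{l\ne i,j}$. Reverse these entries one at a time, and expand to second order in the entry being reversed. The even terms cancel, so each step changes $\E\psi$ by $O((|\E h_{il}|+\E|h_{il}|^3)B)=O(n^{-3/2}B)$. Thus $2\E\psi=O(n^{-1/2}B)$.

Expanding $\phi$ to second order, we now get
\[ \E h_{ij}M_{ji}=n^{-1}\partial\phi(0)+O(n^{-2}B)=n^{-1}\E\,\partial M_{ji}+O(n^{-2}B)~, \]
where $\partial$ is the derivative in $\bar h_{ij}$ if $\beta=2$, and in $h_{ij}=h_{ji}$ if $\beta=1$. In both cases,
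\[ \partial(WG_{ji})=W\big(G_{ii}G_{jj}+(2/\beta-1)G_{ij}G_{ji}\big)+(2/\beta)(\nabla W)_{ij}G_{ji}~. \]
For $i=j$, the right-hand side is $2/\beta$ times the derivative of $WG_{ii}$ in $h_{ii}$. Also, $\E h_{ii}M_{ii}=O(B/n)$. We may therefore sum over all $i,j$, with a total error $O(B)$. It remains to use $\tr HG=n(zs-1)$ and $\langle G^2\rangle=-s'$.
\end{proof}

\subsubsection{}\label{local}
\begin{lemma*}
For every $p$, $\sup_{z\in\cD}\E X(z)^p\lesssim1$. Consequently, for fixed $c>0$, w.o.p.\ $X\le n^\varepsilon$ throughout $\cD\cap\{\eta\ge c/n\}$.
\end{lemma*}

\begin{proof}
Suppose first that $n\eta\vartheta\ge1$. We have $\nabla T=(\eta/\vartheta)(z-2s)G^2$ and $|z-2s|\lesssim\vartheta N$. By (\ref{eq:basic}),
\begin{equation}\label{eq:self}
\frac\eta\vartheta|s'|\lesssim N~,\qquad\frac\eta\vartheta\big(|\langle G\nabla T\rangle|+|\langle G\nabla\bar T\rangle|\big)\lesssim N^2~.
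\end{equation}
Apply Lemma~\ref{loop} with $W=(\eta/\vartheta)T^{p-1}\bar T^p$. The partial derivatives of $T$ are w.o.p.\ $O(\eta^{-\varepsilon}R)$, and $R(H')\lesssim R(H)$ by (\ref{eq:rank}). Hence $B(WG)\lesssim\eta^{1/2-\varepsilon}\E R^{2p-1}$, and
\[ \E R^{2p}\lesssim1+\E|T|^{2p}\lesssim\E\big[R^{2p-1}N+R^{2p-2}N^2\big]\lesssim\E R^{2p-1/2}~. \]
By H\"older's inequality, $\E R^{2p}\lesssim1$.

If $n\eta\vartheta<1$, let $z'$ be the point above $z$ at which this product equals $1$. The functions $t|\Im s(x+it)|$ and $t|\Im g(x+it)|$ are increasing, so $|Y'(x+it)|\lesssim(1+X(z'))/t^2$ below $z'$. Therefore $X(z)\lesssim1+X(z')$. The last assertion follows from Markov's inequality on a net.
\end{proof}

\subsubsection{}\label{reduce}
For $|x|\le2$, define the regularised distance to the edge and the local mean spacing by
\[ \kappa_x=2-|x|+n^{-2/3}~,\qquad\eta_x=\frac1{n\sqrt{\kappa_x}}\le n^{-2/3}~. \]
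For $\eta_x\le\eta\le10$ we have $\vartheta(x+i\eta)\asymp(\kappa_x+\eta)^{1/2}$ and $n\eta\vartheta\gtrsim\eta/\eta_x$. Put $c_x=e^{i\theta(x)}=1/g(x+i0)$ and
\[ L(x)=-\frac2\pi\Re\Big[c_x\int_{\eta_x}^5Y(x+it)\,dt\Big]~,\qquad S_x=\int_{\eta_x}^{n^{-1/2}}\big(1+X(x+it)^2\big)^{2/3}\Big(\frac{\eta_x}t\Big)^{1/3}\frac{dt}t~. \]
By Lemma~\ref{local}, all the moments of $S_x$ are bounded.

\begin{cor*}
There is a tight sequence of random variables $\Xi_n$ such that, for all $|x|\le2$ and $|x'-x|\le\eta_x$,
\begin{equation}\label{eq:reduce}
\Big|D_n(x')+\frac2\pi\Re\int_{\eta_x}^5\frac Yg(x+it)\,dt\Big|+|D_n(x')-L(x)|\le CS_x+\Xi_n~.
\end{equation}
\end{cor*}

\begin{proof}
Apply Proposition~\ref{lin} with $\eta=\eta_x$. Here $n\eta_x|\Im g(x+i\eta_x)|\asymp1\lesssim S_x$, and $|\delta|\asymp X/(nt)$ for $t\leq5$. As $\min(|\delta|,|\delta|^2)\le|\delta|^{4/3}$, the heights $t\le n^{-1/2}$ contribute $O(S_x)$ to $n$ times the remainder. The heights in $[n^{-1/2},5]$ contribute $o(1)$ w.o.p.

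For the heights $t\ge5$, we show that $\Xi'=\max_{|z|=4}|Y|$ is tight. Lemma~\ref{loop} with $W=n\bar P$, the bound $\|G\|\le1/\eta$ and (\ref{eq:rank}) give $\E|nP|^2\lesssim\eta^{-C}(1+\E|nP|)$ for $|z|\le5$. Also $|Y|\le|nP|/\eta$. Hence the integral of $\log^+|Y|$ over $\{3<|z|<5\}$ has bounded expectation. By the Bai--Yin theorem \cite{BYin}, $\|H\|\to2$ in probability. On the event $\|H\|\le3$, the function $\log^+|Y|$ is subharmonic in this annulus, so $\Xi'$ is tight. On the same event, $Y/g=\tr H/z+O(\Xi'|z|^{-2})$ for $|z|\ge5$, and $|\tr H|\lesssim\Xi'$. Thus the heights $t\ge5$ contribute $O(\Xi')$ to the linear term and $O(\Xi'^2/n)$ to the remainder.

Finally, replacing $1/g(x+it)$ by $c_x$ costs at most $C\int_0^5t^{-1/2}\max_{|x|\le2}X(x+it)\,dt$. The sub-mean value inequality on discs of radius $t/2$ and Lemma~\ref{local} give $\E\max_xX(x+it)^4\lesssim1/t$. Hence this cost has bounded expectation.
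\end{proof}

\section{Gaussian fluctuations}\label{S:clt}

\subsection{Interpolation over scales}

\subsubsection{}
For $0\le\tau\le5$, set $\tau_x=\max(\tau,\eta_x)$, and define $L_\tau(x)$ as $L(x)$ with $\tau_x$ for the lower limit of integration. Then $L_0=L$, $L_5=0$, and
\begin{equation}\label{eq:grad}
\nabla L_\tau(y)=-\frac2\pi\Im\big[c_y\big(G(y+i\tau_y)-G(y+5i)\big)\big]~,
\end{equation}
where $\Im A=(A-A^*)/2i$. In particular, the partial derivatives of $L_\tau(y)$ are w.o.p.\ $O(\tau_y^{-\varepsilon})$.

The kernel
\[ k_t(x,y)=\frac{4t}{(x-y)^2+4t^2}\,\mathbf 1_{\eta_x\le t\le\kappa_x}\mathbf 1_{\eta_y\le t\le\kappa_y} \]
is positive semidefinite. Let $Z_\tau$ be a centred Gaussian field, independent of $H$, with covariance $K_\tau=\int_0^\tau k_t\,dt$. We write $Z=Z_5$ and $K=K_5$, so that
\begin{equation}\label{eq:K}
K(x,y)=\frac12\log^+\frac{(x-y)^2+4\min(\kappa_x,\kappa_y)^2}{(x-y)^2+4\max(\eta_x,\eta_y)^2}~.
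\end{equation}
We extend these kernels by zero outside $[-2,2]^2$, and write $K[\nu]=\iint K\,d\nu\,d\nu$.

\subsubsection{}\label{kernel}
We begin with a deterministic computation. Let
\[ \gamma(z,\zeta)=\int\frac{d\rho_{\rm sc}(\lambda)}{(z-\lambda)(\zeta-\lambda)}=\frac{g(\zeta)-g(z)}{z-\zeta}~,\qquad\Lambda(r)=\min(r,1/r)^{1/2}~, \]
and
\[ e^0_{xy}=\tau^{-1}\big[(\eta_x/\tau)^{1/2}+\Lambda(\tau/\kappa_x)+\Lambda(\tau/\kappa_y)+\tau^{1/2}\big]~. \]
Note that $\int_{\eta_x}^5e^0_{xy}\,d\tau\lesssim1$.

\begin{lemma*}
Let $x,y\in[-2,2]$, $\eta_x<\tau\le5$, $z=x+i\tau$ and $\zeta=y+i\tau_y$. Then $\Re[c_xg'(z)/q(z)]=O(e^0_{xx})$, and
\begin{equation}\label{eq:kernel}
\Im\Big\{\frac{c_x}{q(z)}\big[c_y\gamma(z,\zeta)-\bar c_y\gamma(z,\bar\zeta)\big]\Big\}=\frac12k_\tau(x,y)+O(e^0_{xy})~.
\end{equation}
\end{lemma*}

\begin{proof}
Both assertions are invariant under $(x,y)\mapsto(-x,-y)$, so let $x\ge0$. The quantity $-c_xg'/q=c_xg/q^2$ is $O(1/\kappa_x)$. For $\tau\ge\kappa_x$, it equals $1/(4i\tau)+O(\kappa_x\tau^{-2}+\tau^{-1/2})$. This proves the first assertion.

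Let $\kappa=\max(\kappa_x,\kappa_y)$ and $d=|x-y|$. Using $g=(z-q)/2$ if $d\ge\tau$, and the Cauchy--Schwarz inequality otherwise, we get
\[ |\gamma(z,\zeta)|+|\gamma(z,\bar\zeta)|\lesssim(\kappa+\tau+d)^{1/2}/(\tau+d)~. \]
If $\tau+d\ge1$, then the left-hand side of (\ref{eq:kernel}) and $k_\tau$ are both $O(\tau^{-1/2})$. If $\tau\le\kappa$ and $d\ge\kappa/2$, both are $O((\tau\kappa)^{-1/2})$. Two cases remain.

Suppose that $\tau>\kappa$ and $\tau+d<1$. Then $k_\tau=0$, $\tau_y=\tau$, and $x,y$ lie within $\kappa$ of the edge $2$. Replacing $c_x,c_y$ by $1$ costs $O(\tau^{-1/2})$, and moving $x,y$ to $2$ costs $O(\kappa\tau^{-2})$. At $z=2+i\tau$,
\[ \frac{\gamma(z,z)}q=\frac g{q^2}=\frac{-i}{4\tau}+O(\tau^{-1/2})~,\qquad\frac{\gamma(z,\bar z)}q=\frac{|\Im g|}{\tau q}=\frac{1-i}{4\tau}+O(\tau^{-1/2})~. \]
The leading imaginary parts cancel, as required.

Suppose that $\tau\le\kappa$ and $d<\kappa/2$. Then $\kappa_x\asymp\kappa_y$ and $\eta_x\asymp\eta_y$. The left-hand side of (\ref{eq:kernel}) and $k_\tau$ are both $O(1/\tau)$, which suffices if $\tau<\eta_y$ or $\tau>\min(\kappa_x,\kappa_y)$. Otherwise, $|g'|\lesssim\kappa^{-1/2}$ on the segment $[z,\zeta]$, and $1-|g(z)|^2\lesssim\tau\kappa^{-1/2}$. Thus $\gamma(z,\zeta)/q(z)=O(1/\kappa)$ and $g(\bar\zeta)-g(z)=q(z)+O((d+\tau)\kappa^{-1/2})$. It follows that
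\[ \gamma(z,\bar\zeta)/q(z)=(x-y+2i\tau)^{-1}+O(1/\kappa)~. \]
Since $c_x\bar c_y=1+O(\sqrt d)$, we obtain (\ref{eq:kernel}).
\end{proof}

\subsubsection{}\label{flow}
Put $r_x=\frac12\sqrt{\tau_x\eta_x}$ and
\[ A_x=1+X(x+i\tau_x)^2+X(x+i\tau_x+ir_x)^2~,\qquad e_{xy}=e^0_{xy}+\frac{(\eta_x/\tau)^{1/2}}\tau(A_x+A_y)+\frac{|s(x+i\tau)|}{\sqrt\tau}~. \]

\begin{prop*}
Let $I\subset[-2,2]$ be finite, and let $\Phi:\R^I\to\R$ be smooth, with derivatives of polynomial growth. Denote by $\Phi_x,\Phi_{xy}$ its partial derivatives at $V_\tau=L_\tau+\sigma Z_\tau$. For all but finitely many $\tau\in(0,5)$,
\[ \Big|\frac d{d\tau}\E\Phi(V_\tau)\Big|\lesssim\sum_{x:\,\eta_x<\tau}\E\Big[|\Phi_x|e_{xx}+\sum_y|\Phi_{xy}|e_{xy}\Big]+B(M_\tau)~, \]
where $M_\tau=\sum_{x:\,\eta_x<\tau}\Phi_xc_xG(x+i\tau)/q(x+i\tau)$. The implied constant does not depend on $I$ or $\Phi$.
\end{prop*}

\begin{proof}
In the sums below, $\eta_x<\tau$ and $z=x+i\tau$. We have
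\begin{equation}\label{eq:der}
\frac d{d\tau}\E\Phi(V_\tau)=\frac2\pi\Re\sum_x\E\,\Phi_xc_xY(z)+\frac{\sigma^2}2\sum_{x,y}k_\tau(x,y)\,\E\Phi_{xy}~.
\end{equation}
Insert $Y=(nP+Y^2/n)/q$ and apply Lemma~\ref{loop}. Up to $O(B(M_\tau))$, the first sum equals
\begin{equation}\label{eq:afterloop}
\sum_x\E\,\frac{c_x}q\Big[\Phi_x\Big(\frac{Y^2}n-\Big(\frac2\beta-1\Big)s'\Big)+\frac2\beta\sum_y\Phi_{xy}\langle G(z)\nabla L_\tau(y)\rangle\Big]~.
\end{equation}
Here $|Y|^2/(n\vartheta)\lesssim X^2\eta_x/\tau^2\lesssim e_{xx}$. The terms of (\ref{eq:grad}) at height $5$ contribute $O(|\Phi_{xy}|e_{xy})$, since $|\langle G(z)G(y\pm5i)\rangle|\lesssim1+|s(z)|$.

For $\zeta=y\pm i\tau_y$, consider the difference
\[ Q(\zeta)=\langle G(z)G(\zeta)\rangle-\gamma(z,\zeta)=\frac{Y(\zeta)-Y(z)}{n(z-\zeta)}~. \]
If $|z-\zeta|\ge r_x$, then $|Q(\zeta)|/\vartheta\lesssim(A_x+A_y)/(n\tau\vartheta r_x)\lesssim e_{xy}$. The same bound holds for $Q(z+ir_x)$. If $|z-\zeta|<r_x$, then, as $r_x\le\tau/2$,
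\[ |Q(\zeta)-Q(z+ir_x)|\lesssim r_x\int\frac{d(\rho_n+\rho_{\rm sc})(\lambda)}{|z-\lambda|^3}\lesssim\frac{r_x\vartheta N}{\tau^2}\lesssim\vartheta e_{xy}~. \]
Thus $|Q(\zeta)|\lesssim\vartheta e_{xy}$ in all cases. For $\zeta=z$, this says that $|s'-g'|\lesssim\vartheta e_{xx}$.

We may therefore replace $s'$ by $g'$, and $\langle G(z)G(\zeta)\rangle$ by $\gamma(z,\zeta)$, in (\ref{eq:afterloop}). After we take $\frac2\pi\Re$, the coefficient of $\Phi_x$ is $O(e_{xx})$ by Lemma~\ref{kernel}. The coefficient of $\Phi_{xy}$ is $-\sigma^2$ times the left-hand side of (\ref{eq:kernel}). Up to the stated error, it cancels the last term of (\ref{eq:der}).
\end{proof}

\subsection{Central limit theorems}

\subsubsection{}\label{point}
\begin{cor*}
The sequence $\max_{|x|\ge2}|D_n(x)|$ is tight. Moreover, uniformly in $n$,
\[ \E\exp\Big(i\int D_n\,d\nu\Big)-\exp\big(-\sigma^2K[\nu]/2\big)\longrightarrow0\qquad\text{as }\|\nu\|\to0~. \]
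\end{cor*}

\begin{proof}
Let $\nu$ be finitely supported in $[-2,2]$, with $\|\nu\|\le1$. Take for $\Phi(v)$ the cosine or the sine of $\int v\,d\nu$. By Lemma~\ref{local}, $\E e_{xy}\lesssim e^0_{xy}$. By Lemma~\ref{entries} and (\ref{eq:grad}), $B(M_\tau)\lesssim\|\nu\|\tau^{-3/4}$. Integrating Proposition~\ref{flow}, we get
\[ \Big|\E\exp\Big(i\int L\,d\nu\Big)-\exp\big(-\sigma^2K[\nu]/2\big)\Big|\lesssim\|\nu\|~. \]
Since $L$ and $K$ are continuous, this extends to all $\nu$ on $[-2,2]$ with $\|\nu\|\le1$. Together with (\ref{eq:reduce}), it proves the second assertion for measures on $[-2,2]$.

In particular, $D_n(\pm2)$ is tight, as $K(\pm2,\pm2)=0$. On each of the rays $\pm x\ge2$, the function $D_n$ is monotone, and it eventually equals $\mp\tr H$. This gives the first assertion, and with it the second one for general $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{point}]
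By (\ref{eq:K}), $K(x,x)=\log(n\kappa_x^{3/2})$, and $K(x,y)=-\log(|x-y|+\frac1n)+O(1)$ on compact subsets of $(-2,2)$. Apply the corollary to linear combinations of point masses, divided by $\sigma\sqrt{\log\ell_n}$ or by $\sigma\sqrt{\log n}$.
\end{proof}

\subsubsection{}\label{holder}
\begin{proof}[Proof of Theorem~\ref{holder}]
We may assume that $A>3$. Let $J\subset[-2,2]$ be an interval. By Lemma~\ref{local},
\[ \Big\|\int_J\frac Yg(x+it)\,dx\Big\|_p\lesssim\log(1+|J|/t)~,\qquad0<t\le5~; \]
for $t<|J|$, one first pushes the contour up to height $|J|$. Suppose that $\kappa_x$ varies by a factor of at most $2$ on $J$. Then the lower limit $\eta_x$ in (\ref{eq:reduce}) can be replaced by $\max_J\eta_x$, with an error having bounded moments. For any fixed $a$, we obtain
\[ \Big\|\mathbf 1_{\Xi_n\le a}\int_JD_n\Big\|_p\lesssim|J|\log(10/|J|)~. \]
A general $J$ splits into such pieces, of lengths $O(\min(|J|,2^{-j}))$, $j\geq0$. This gives the bound $|J|\log^2(10/|J|)$. Kolmogorov's criterion and the first assertion of Corollary~\ref{point} now yield tightness in $C^\alpha[-A,A]$ for every $\alpha<1$.

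To identify the limit, let $\rho_{\rm as}$ be the arcsine law on $[-2,2]$. For large $|z|$, the expansion $(z-y)^{-1}=q^{-1}(1+\sum_{k\ge1}2T_k(y/2)g^k)$ gives
\[ \frac Yg=\sum_{k\ge1}\xi_{k,n}\frac{g^{k-1}}q=\sum_{k\ge1}\xi_{k,n}\int\frac{T_{k-1}(y/2)}{z-y}\,d\rho_{\rm as}(y)~. \]
On the other hand, $-\frac12\int D_n'(y)(z-y)^{-1}dy=nF=Y/g+o_{\mathbb P}(1)$ uniformly on $|z|=5$, by the proof of Corollary~\ref{reduce}. Comparing Laurent coefficients, we find that for every polynomial $f$
\[ \int fD_n'\,dy=-2\sum_{k\ge1}\xi_{k,n}\int f(y)T_{k-1}(y/2)\,d\rho_{\rm as}(y)+o_{\mathbb P}(1)~. \]
The sum is finite. With $\xi_k$ in place of $\xi_{k,n}$, the main term equals $\int f\Delta'\,dy$. Also, $D_n(\pm A)=\mp\xi_{1,n}$ with probability tending to one, and $\Delta(\pm A)=\mp\xi_1$. Integration by parts shows that the polynomial moments of the primitives on $[-A,A]$ converge jointly. This identifies the limit.

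If the limit were Lipschitz, the sine coefficients $\xi_{k+1}/k$ in (\ref{eq:Delta}) would be square summable. Almost surely they are not.
\end{proof}

\subsubsection{}\label{energy}
Next we compare $K$ with the energy. The proof uses the IMS localisation formula of spectral theory.

\begin{lemma*}
If $\cE(\nu)=\infty$, then $K[\nu]\to\infty$. If $\cE(\nu)<\infty$, then $\limsup_nK[\nu]\le2\cE(\nu)+C\|\nu\|^2$. In the latter case, $\nu|_{(-2,2)}$ is the sum of a measure of finite energy compactly supported in $(-2,2)$ and a measure of arbitrarily small variation and energy.
\end{lemma*}

\begin{proof}
We may assume that $\nu$ is carried by $(-2,2)$. For $0\le r<1$, $\theta=\theta(x)$ and $\theta'=\theta(y)$, let
\[ \Gamma_r(x,y)=2\sum_{k\ge1}\frac{r^k}k\sin k\theta\sin k\theta'=\log\Big|\frac{1-re^{i(\theta+\theta')}}{1-re^{i(\theta-\theta')}}\Big|~. \]
For every finite signed measure $\mu$, $\Gamma_r[\mu]$ increases to $2\cE(\mu)$ as $r\uparrow1$. Put $d_x=2-|x|$ and $d_{xy}=\max(d_x,d_y)$. By (\ref{eq:K}) and the identity $|x-y|=4|\sin\frac{\theta+\theta'}2\sin\frac{\theta-\theta'}2|$, each of the kernels $\mathcal K=K$ and $\mathcal K=\Gamma_r$ satisfies
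\[ 0\le\mathcal K(x,y)\lesssim1+\log^+(d_{xy}/|x-y|)~. \]

Choose a Whitney partition $\sum_{j\ge1}\chi_j^2=1$ of $(-2,2)$. This means that the supports of the $\chi_j$ are intervals with bounded overlap, of lengths $l_j$, on which $d_x\asymp l_j$, and that $|\chi_j'|\lesssim1/l_j$. Let $\psi_m=(\sum_{j\ge m}\chi_j^2)^{1/2}$. Then
\[ 0\le\psi_m(x)\psi_m(y)-\sum_{j\ge m}\chi_j(x)\chi_j(y)\le\frac12\sum_j(\chi_j(x)-\chi_j(y))^2\lesssim\min\Big(1,\frac{|x-y|^2}{d_{xy}^2}\Big)~, \]
and therefore
\begin{equation}\label{eq:ims}
\mathcal K[\psi_m\nu]=\sum_{j\ge m}\mathcal K[\chi_j\nu]+O\big(|\nu|(\{\psi_m\ne0\})^2\big)~.
\end{equation}
Letting $r\uparrow1$, we obtain the same relation for $\cE$.

For $x,y$ in the support of $\chi_j$, both kernels equal $\log\frac{a+l_j}{a+|x-y|}+O(1)$. Here $a=1/(n\sqrt{l_j})$ for $K$, and $a=(1-r)\sqrt{l_j}$ for $\Gamma_r$. Thus, with $r(j)=(1-1/(nl_j))_+$,
\[ K[\nu]=\sum_j\Gamma_{r(j)}[\chi_j\nu]+O(\|\nu\|^2)~. \]
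As $n\to\infty$, the sum increases to $2\sum_j\cE(\chi_j\nu)=2\cE(\nu)+O(\|\nu\|^2)$. This proves the first two assertions. For the last one, write $\nu=(1-\psi_m)\nu+\psi_m\nu$ and let $m\to\infty$ in (\ref{eq:ims}) for $\cE$.
\end{proof}

\subsubsection{}\label{micro}
A singular test measure need not average over the microscopic scale, on which the Markov correspondence is far from linear. We show that this scale nevertheless does not contribute. Let $U_t=nu_t$, with $u_t$ as in \ref{formula}, so that $U_0=D_n$. First,
\begin{equation}\label{eq:Fmom}
\|F(x+iv/n)\|_p\lesssim\log(1+1/v)~,\qquad|x|\le2~,\quad0<v\le n~.
\end{equation}
Indeed, let $k\ge0$ be the least integer with $|\delta(x+i2^kv/n)|\le\frac12$. Then $|F|\lesssim|\delta|$ if $k=0$, and $|F|\lesssim k$ otherwise. By Lemma~\ref{local}, $\mathbb P(k>j)\lesssim(2^jv)^{-p'}$ for any $p'$, as long as $2^jv\le10n$. Always $k\lesssim\log(n^2/v)$, since $\|H\|\le n$. These bounds imply (\ref{eq:Fmom}).

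\begin{lemma*}
Let $\mu$ be a finite signed measure without atoms, compactly supported in $(-2,2)$. For fixed $v_0>0$, $\int(D_n-U_{v_0/n})\,d\mu\to0$ in $L^2$.
\end{lemma*}

\begin{proof}
We have $D_n(x)-U_{v_0/n}(x)=-\frac2\pi\int_0^{v_0}\Re F(x+iv/n)\,dv$. Fix $x\ne y$ in $(-2,2)$ and $v'>0$. Put $\zeta=x+iv/n$, $\zeta'=y+iv'/n$ and
\[ f_n(v)=\E\big[F(\zeta)\Re F(\zeta')\big]~. \]
By (\ref{eq:Fmom}) and dominated convergence, it suffices to prove that $f_n(v)\to0$ for each $v>0$. Since $|f_n(v)|+|f_n'(v)|\lesssim1/v$, it is enough to show that $f_n'(v)\to0$ for each $v>0$.

Let $z=x+i\eta$ with $n^{-2/3}\le\eta\le n^{-1/3}$. By Lemma~\ref{local} and Cauchy's estimate, w.o.p.\ $|Y(z)|^2/n+|s'(z)|\lesssim n^{\varepsilon-1/3}/\eta$. Hence Lemma~\ref{loop} gives
\begin{equation}\label{eq:meso}
q(z)\,\E[WY(z)]=(2/\beta)\,\E\langle G(z)\nabla W\rangle+O(n^{-1/4}/\eta)
\end{equation}
whenever $W$ and its derivatives are w.o.p.\ $O(n^\varepsilon)$ for all modifications.

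First take $W=\eta'\overline{Y(x+i\eta')}$ with $\eta\le\eta'\le n^{-1/3}$. The Cauchy--Schwarz inequality and (\ref{eq:basic}) give
\[ \big|\E\,Y(z)\overline{Y(x+i\eta')}\big|\lesssim\eta^{-1/2}\eta'^{-3/2}+n^{-1/4}/(\eta\eta')~. \]
Therefore $\mathcal Y=\int_{n^{-2/3}}^{n^{-1/3}}(qY)(x+i\eta)\,d\eta$ satisfies $\E|\mathcal Y|^2\lesssim\log n$.

Now take $W=F(\zeta)\Re F(\zeta')$. This is admissible: w.o.p.\ $|s|\asymp1$ at height $n^{\varepsilon-1}$, so $|s|^{\pm1}\lesssim n^\varepsilon$ at $\zeta$ and $\zeta'$. We have $\nabla F=G^2/(ns)$, so by the resolvent identity, w.o.p.
\[ \langle G(z)\nabla F(\zeta)\rangle=\frac{-s'(\zeta)-\langle G(z)G(\zeta)\rangle}{ns(\zeta)(z-\zeta)}=\frac{iF'(\zeta)}{n\eta}+O(n^{\varepsilon-1/3}/\eta)~. \]
The first equality, used at $\zeta'$ and $\bar\zeta'$, shows that $\langle G(z)\nabla\Re F(\zeta')\rangle=O(n^\varepsilon)$. Integrating (\ref{eq:meso}) over $\eta$, we obtain
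\[ \E[W\mathcal Y]=\frac2{3\beta}f_n'(v)\log n+o(1)~. \]
By (\ref{eq:Fmom}), the left-hand side is $O(\sqrt{\log n})$. Hence $f_n'(v)\to0$.
\end{proof}

\subsubsection{}\label{main}
\begin{proof}[Proof of Theorem~\ref{main}]
If $\cE(\nu)=\infty$, put $v_n=\sigma\sqrt{K[\nu]}$. By Lemma~\ref{energy}, $v_n\to\infty$, and it remains to apply Corollary~\ref{point} to $t\nu/v_n$ for $t\in\R$.

Let $\cE(\nu)<\infty$. By Theorem~\ref{holder}, convergence holds jointly for smooth compactly supported densities and for $D_n(\pm3)$. It therefore suffices to approximate $\nu$ by combinations of these, with errors that are small in probability both for $\Delta$ and, as $n\to\infty$, for $D_n$.

The part of $\nu$ outside $[-2,2]$ can be moved to $\pm3$. Indeed, $D_n$ is constant on each of the rays $\pm x\ge\max(2,\|H\|)$, $\|H\|\to2$ in probability, and $\max_{|x|\ge2}|D_n|$ is tight. A part of small variation and energy makes a small contribution, by Corollary~\ref{point} and Lemma~\ref{energy}. By the same lemma, we may thus assume that $\nu$ is compactly supported in $(-2,2)$.

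For measures on a fixed compact subset of $(-2,2)$, the energy is equivalent to the squared norm of $H^{-1/2}(\R)$, because $\theta$ is a smooth change of variable. In particular, $\nu$ has no atoms, by Wiener's lemma. Let $\nu_r$ be a mollification of $\nu$ at scale $r$, and let $\mu=\nu-\nu_r$. As $r\to0$, $\mu\to0$ weakly and in $H^{-1/2}$. Since $\E\Delta$ is continuous on $(-2,2)$, it follows that $\Delta[\mu]\to0$ in $L^2$. It remains to prove that, for every $t\in\R$,
\begin{equation}\label{eq:goal}
\lim_{r\to0}\limsup_{n\to\infty}\Big|\E\exp\Big(it\int D_n\,d\mu\Big)-1\Big|=0~.
\end{equation}

Fix a large $v_0$ and a small $\tau_0$. By Lemma~\ref{micro}, we may replace $D_n$ by $U_{v_0/n}$. We have $|F-\delta|\lesssim|\delta|(|\delta|+|F|)$. By (\ref{eq:Fmom}) and Lemma~\ref{local}, $\E|F-\delta|\lesssim(n\eta)^{-2}$ at height $\eta$. Since $|1/g(x+i\eta)-c_x|\lesssim\sqrt\eta$, we get, at each point,
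\[ \E\big|(U_{v_0/n}-U_{\tau_0})-(L_{v_0/n}-L_{\tau_0})\big|\lesssim v_0^{-1}+\tau_0^{1/2}~. \]
Near the support of $\nu$, the derivatives $\partial_xU_{\tau_0}=\frac{2n}\pi\Im F(x+i\tau_0)$ and $\partial_xL_{\tau_0}$ have first absolute moments at most $C(\tau_0)$. Hence $\E|\int U_{\tau_0}d\mu|+\E|\int L_{\tau_0}d\mu|\lesssim C(\tau_0)r$.

Finally, integrate Proposition~\ref{flow} over $[v_0/n,\tau_0]$, as in \ref{point}. This shows that the values of
\[ \E\exp\Big(it\int L_\tau\,d\mu\Big)\exp\big(-t^2\sigma^2K_\tau[\mu]/2\big) \]
at the two endpoints differ by $O(v_0^{-1/2}+\tau_0^{1/4})$. Here $K_{v_0/n}[\mu]\to0$ as $n\to\infty$, because the kernel is bounded and tends to zero off the diagonal. Also, $K_{\tau_0}[\mu]-K_{v_0/n}[\mu]\lesssim\|\mu\|^2_{H^{-1/2}}$ by Plancherel's theorem. Altogether, the upper limit in (\ref{eq:goal}) is $O(v_0^{-1/2}+\tau_0^{1/4})$. Let $v_0\to\infty$ and $\tau_0\to0$.
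\end{proof}

\section{The uniform distance}\label{S:max}

\subsection{Asymptotics of the maximum}

\subsubsection{}\label{gauss}
Choose $j_*$ so that $2^{-j_*}\asymp n^{-2/3}$. Cover $[-2,2]$ by the intervals $[2-2^{1-j},2-2^{-j}]$ for $0\le j<j_*$, the interval $[2-2^{1-j_*},2]$, and their reflections. Let $J$ be one of them, with index $j$; the constants below do not depend on this choice. On $J$ we have $\kappa_x\asymp|J|\asymp2^{-j}$. Set
\[ \ell=\big\lceil|J|/\min\nolimits_J\eta_x\big\rceil\asymp n2^{-3j/2}~, \]
and let $I$ consist of $\ell+1$ equally spaced points of $J$, including the endpoints. Define
\[ m(\ell)=\sqrt2\Big(\log\ell-\frac34\log(1+\log\ell)\Big)~,\qquad\smax_b(v)=\frac1b\log\sum_{x\in I}e^{bv_x}~. \]

We use the following theorem of Acosta \cite[Theorem 1.1]{A}. If a centred Gaussian vector $(G_i)_{i=0}^\ell$ has covariance $\log\frac\ell{1+|i-i'|}+O(1)$, then
\begin{equation}\label{eq:acosta}
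\mathbb P\big(|\max\nolimits_iG_i-m(\ell)|\ge a\big)\le Ce^{-ca}~,\qquad a\ge0~,
\end{equation}
where $C,c$ depend only on the constant in $O(1)$. (The theorem is stated for fields on $[0,1]$; apply it to the piecewise linear interpolation.) By (\ref{eq:K}), it applies to $Z|_I$.

\begin{lemma*}
There is a constant $b_0$ such that $\E\big(\smax_b(\sigma Z)-\sigma m(\ell)\big)^2\lesssim1$ for $b\ge b_0$.
\end{lemma*}

\begin{proof}
The lower tail is controlled by (\ref{eq:acosta}). For the upper tail, let $I_k=\{x\in I:Z(x)\ge m(\ell)-k\}$ for $k\ge1$, and put $\eta=|J|/\ell$. Let $Z'$ be an independent centred Gaussian field with covariance
\[ \int_{3^{-k}\eta}^\eta\frac{4t\,dt}{(x-y)^2+4t^2}~. \]
Then (\ref{eq:acosta}) applies to $Z+Z'$ on the grid of step $3^{-k}\eta$, with $3^k\ell$ in place of $\ell$.

The variance of $Z'$ is $k\log3$, and its covariance at distinct points of $I$ is at most $\frac12\log5$. By Sudakov's minoration and Gaussian concentration, $\max_{I_k}Z'\ge c\sqrt{k\log|I_k|}-C\sqrt k$ with probability at least $\frac12$, conditionally on $Z$. If $|I_k|\ge e^{C_0k}$ with $C_0$ large, this gives $\max(Z+Z')\ge m(\ell)+3k\ge m(3^k\ell)+k$. Hence $\mathbb P(|I_k|\ge e^{C_0k})\lesssim e^{-ck}$.

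Consequently, the least $k_0\geq1$ such that $|I_k|<e^{C_0k}$ for all $k\ge k_0$ has an exponential tail. For $b\sigma\ge C_0+1$,
\[ \sum_{x\in I}e^{b\sigma(Z(x)-m(\ell))}\le e^{C_0k_0+b\sigma(\max_IZ-m(\ell))}+\sum_{k>k_0}e^{C_0k-b\sigma(k-1)}~. \]
The last sum is bounded, and the lemma follows from (\ref{eq:acosta}).
\end{proof}

\subsubsection{}\label{gibbs}
Fix $b\ge b_0$, and set
\[ \Phi(v)=1+\big(\smax_b(v)-\sigma m(\ell)\big)^2~,\qquad p_x(v)=\frac{e^{bv_x}}{\sum_{y\in I}e^{bv_y}}~. \]
Then
\begin{equation}\label{eq:Phi}
|\Phi_x|\lesssim\Phi p_x~,\qquad|\Phi_{xy}|+|\partial_y(\Phi p_x)|\lesssim\Phi\,(p_xp_y+\mathbf 1_{x=y}p_x)~,\qquad\Phi(v')\lesssim\Phi(v)(1+\|v-v'\|_\infty^2)~.
\end{equation}
Moreover, the moduli of the derivatives of $\Phi_x$ and of $\Phi p_x$ of any fixed order, summed over all indices including $x$, are $O(\Phi)$.

The next lemma is the local law at a point sampled from the Gibbs weights $p_x$.

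\begin{lemma*}
Let $V=\pm L_\tau+\sigma Z_\tau+aS$, where $0\le\tau\le n^{-1/2}$ and $a=O(1)$. For any heights $t_x\in[\eta_x,2n^{-1/2}]$,
\[ \E\Big[\Phi(V)\sum_{x\in I}p_x(V)R(x+it_x)^2\Big]\lesssim\E\Phi(V)~. \]
\end{lemma*}

\begin{proof}
Let $x,y\in J$, $z=x+i\eta$ and $\zeta=y\pm i\eta'$, with $\eta_x\le\eta\le5$ and $\eta_y\le\eta'\le5$. We write $\vartheta',N'$ for the values at $y+i\eta'$. We claim that
\begin{equation}\label{eq:cross}
|\langle G(z)G(\zeta)\rangle|+\eta'|\langle G(z)G(\zeta)^2\rangle|\lesssim\frac\vartheta\eta(N+N')~.
\end{equation}
If $\eta'\ge\eta/2$, this follows from the Cauchy--Schwarz inequality and (\ref{eq:basic}), since $\vartheta'/\eta'\lesssim\vartheta/\eta$. If $\eta'<\eta/2$, then $|z-\zeta|\ge\eta/2$ and $\vartheta'+|g(z)-g(\zeta)|\lesssim\vartheta$. Thus $|s(z)-s(\zeta)|+\eta'|s'(\zeta)|\lesssim\vartheta(N+N')$, and (\ref{eq:cross}) follows from the resolvent identity.

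Combine (\ref{eq:cross}) with (\ref{eq:grad}) and the definition of $S_y$. Differentiating the integrand of $S_y$ produces a factor $O((1+X)^{1/3})=O(R^{1/3})$, while $N\lesssim R^{1/2}$. At height $5$ we have $N\lesssim1$. Hence
\begin{equation}\label{eq:crossV}
\frac\eta\vartheta|\langle G(z)\nabla V_y\rangle|\lesssim R(z)^{5/6}+\int R(y+it)^{5/6}\,d\pi_y(t)~,
\end{equation}
where $\pi_y$ is a deterministic measure of bounded mass on $[\eta_y,n^{-1/2}]$.

Let $\Theta$ be the supremum, over all choices of $(t_x)$, of the ratio of the two sides in the lemma. It is finite. Apply Lemma~\ref{loop} with $z_x=x+it_x$ and
\[ W_x=\Phi(V)\,p_x(V)\,\bar T(z_x)\,t_x/\vartheta(z_x)~. \]
For any modification, w.o.p.\ the quantities $R$, $G_{ij}$, $\|V(H')-V(H)\|_\infty$ and the partial derivatives of $G_{ij}$, $T$ and $V$ are all $O(n^\varepsilon)$. Since $t_x/\vartheta\lesssim n^{-1/4}$, the error term in Lemma~\ref{loop} is $O(n^{\varepsilon-1/4}\E\Phi)$.

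Estimate the other terms by (\ref{eq:self}), (\ref{eq:Phi}) and (\ref{eq:crossV}). Young's inequality then gives
\[ \E\Big[\Phi\sum_xp_x|T(z_x)|^2\Big]\lesssim\E\Big[\Phi\sum_xp_x\Big(R(z_x)^{11/6}+\int R(x+it)^{11/6}d\pi_x(t)\Big)\Big]\lesssim\Theta^{11/12}\,\E\Phi~. \]
The last step uses H\"older's inequality, and the fact that the heights in the definition of $\Theta$ are chosen separately for each $x$. As $R\asymp1+|T|$, we conclude that $\Theta\lesssim1+\Theta^{11/12}$. Hence $\Theta\lesssim1$.
\end{proof}

\subsubsection{}\label{max}
\begin{proof}[Proof of Theorem~\ref{max}]
We first show that, for fixed $a\in\R$ and $b\ge b_0$,
\begin{equation}\label{eq:smax}
\E\big(\smax_b(\pm L+aS)-\sigma m(\ell)\big)^2\lesssim1~.
\end{equation}
By (\ref{eq:Phi}) and Lemma~\ref{gibbs},
\[ |\partial_a\E\Phi(\pm L+aS)|\lesssim\E\Big[\Phi\sum_xp_xS_x\Big]\lesssim\E\Phi(\pm L+aS)~. \]
It therefore suffices to treat $a=0$.

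Apply Proposition~\ref{flow} to $v\mapsto\Phi(\pm v)$, noting that $Z_\tau$ is symmetric. Fix a point $x_0\in J$. The terms with $A_x,A_y$ are bounded by Lemma~\ref{gibbs} when $\tau\le n^{-1/2}$. When $\tau>n^{-1/2}$, w.o.p.\ $A_x\le n^\varepsilon\le(\tau/\eta_{x_0})^{1/4}$ for all $x\in I$. Next, w.o.p.\ $|s(x+i\tau)|\lesssim\tau^{-\varepsilon}$. Finally, $\|L_\tau(H')-L_\tau(H)\|_\infty\lesssim\log(10/\tau)$ by (\ref{eq:rank}), so Lemma~\ref{entries} and (\ref{eq:Phi}) give $B(M_\tau)\lesssim\tau^{-3/4}\E\Phi$. Altogether,
\[ \Big|\frac d{d\tau}\log\E\Phi(\pm L_\tau+\sigma Z_\tau)\Big|\lesssim\frac{\Lambda(\tau/\eta_{x_0})^{1/2}+\Lambda(\tau/\kappa_{x_0})}\tau+\tau^{-3/4}~. \]
The right-hand side has a bounded integral over $(0,5)$. Thus $\E\Phi(\pm L)\lesssim\E\Phi(\sigma Z)$, and Lemma~\ref{gauss} gives (\ref{eq:smax}).

For the upper bound, (\ref{eq:reduce}) implies that $\max_J(\pm D_n)\le\smax_b(\pm L+CS)+\Xi_n$. We have $m(\ell)\le m(n)-cj+C$. By (\ref{eq:smax}) and Chebyshev's inequality, for large $A$, the probability that this smooth maximum exceeds $\sigma m(n)+A$ for at least one $J$ is at most
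\[ C\sum_{j\ge0}(A+j)^{-2}\lesssim1/A~. \]
The region $|x|\ge2$ is covered by Corollary~\ref{point}.

For the lower bound, take $j=0$, so that $m(\ell)=m(n)+O(1)$, and put $V=\pm L-CS$. Since $\sum_xe^{2bV_x}\le e^{b\max V}\sum_xe^{bV_x}$, we obtain from (\ref{eq:reduce}) that
\[ \max_\R(\pm D_n)\ge\max_IV-\Xi_n\ge2\smax_{2b}(V)-\smax_b(V)-\Xi_n~. \]
By (\ref{eq:smax}), the right-hand side is $\sigma m(n)+O_{\mathbb P}(1)$. It remains to note that $\sigma\sqrt2=\frac2\pi\sqrt{2/\beta}$.
\end{proof}

\subsection{Some comments}

\subsubsection{}
The fourth moment of the off-diagonal entries is the natural threshold for fluctuations of order $1/n$. The area between $\varpi_n$ and its asymptotes equals twice the variance of $\rho_n$. Its deviation from $2$, multiplied by $n$, is $\frac4n\sum_{i<j}(|w_{ij}|^2-1)+O_{\mathbb P}(1)$. This is tight only if $\E|w_{12}|^4<\infty$.

\subsubsection{}
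Two questions are not settled here. Theorem~\ref{max} gives tightness, but not convergence in distribution; the limit law should depend on the microscopic remainder in (\ref{eq:reduce}), which we only bound. Theorem~\ref{main} concerns test measures, and our argument does not cover distributions of finite energy that have infinite total variation.

\end{document}
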